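\documentclass[letterpaper,12pt]{article}

\usepackage{geometry,amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{indentfirst}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{axiom}{Axiom}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Acts}{\mathcal{F}}
\newcommand{\Menus}{\mathcal{M}}
\newcommand{\DeltaO}{\Delta(\Omega)}
\newcommand{\co}{\operatorname{co}}
\setlist[enumerate]{label=(\alph*),leftmargin=2.2em}

\title{\normalfont Scrutiny and Monotonicity:\\ A Direct Proof of the Scrutiny Representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
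Cheung and Wang (2026) characterize the menu preferences of a privately informed agent who expects her choice to be judged with hindsight. We give a short, self-contained proof of their representation theorem, under the same axioms and on the same domain. The main observation is that their \textit{conservatism} axiom, together with Lipschitz continuity, bounds the loss from enlarging a menu by a fixed multiple of the rise in its hindsight value. Adding that multiple of the hindsight value to the agent's utility makes it monotone, and a separation argument then delivers her distribution over posteriors. The proof uses no additive representation theorem, no signed measure, and no approximation by piecewise-affine functions.
\end{abstract}

\newpage

\section{Introduction}
\label{sec:introduction}

An agent who will be judged after the facts are known has a reason to limit her options. A wider menu lets her respond better to what she learns, but it also contains more alternatives that may turn out to have been superior to the one she took.

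\citet[henceforth CW]{CW2026} model this tension with preferences over menus of acts. Their decision maker (DM) ranks menus by
\begin{equation}
\label{eq:intro}
V(A)=(1+K)I(A)-KH(A).
\end{equation}
Here $I(A)$ is the expected utility of choosing from $A$ after a private signal, $H(A)$ is the expected utility of choosing from $A$ after seeing the state, and $K\geq0$ is the intensity of scrutiny. Their main theorem derives \eqref{eq:intro} from four familiar axioms and a new one, \emph{conservatism}. The new axiom says that an additional act does no harm if, in each state, the menu already offers something at least as good.

The statement is simple, but its proof passes through a general representation by a signed measure, whose negative part must then be located and removed. This raises a natural question: Can the DM's information be constructed directly from the axioms?

We show that it can. If \eqref{eq:intro} is to hold, then $V+KH$ must increase as the menu grows. We prove this property \emph{first}, before any measure is available. The following example contains the idea.

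\medskip
\noindent\textbf{Example 1.}
A physician faces three equally likely patient types. She has the menu $B=\{f_1,f_2\}$ and is offered a further treatment $g$. The utilities are

\begin{center}
\begin{tabular}{lccc}
\toprule
& Type 1 & Type 2 & Type 3\\
\midrule
Current treatment $f_1$ & $8$ & $2$ & $2$\\
Current treatment $f_2$ & $2$ & $8$ & $8$\\
New treatment $g$ & $9$ & $1$ & $6$\\
Weakened version $g'$ & $8$ & $0$ & $5$\\
\bottomrule
\end{tabular}
\end{center}

Conservatism is silent about $g$, which beats both current treatments for type 1. It does apply to $g'$, which is one unit worse than $g$ for every type. Suppose that moving payoffs by at most one unit moves the value of a menu by at most $\ell$. Then
\[
V(B\cup\{g\})\geq V(B\cup\{g'\})-\ell\geq V(B)-\ell.
\]
Adding $g$ thus costs at most $\ell$, while it raises $H$ by $1/3$. With $K=3\ell$, it cannot lower $V+KH$. \qed

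\medskip
The same reasoning gives a single $K$ that works for every expansion of finite menus. Once $V+KH$ is known to be monotone, separating two convex sets produces the distribution over posteriors. The only results we use without proof are four textbook theorems: Carath\'eodory's theorem, the mixture space theorem, Hahn--Banach separation, and the Riesz representation of positive functionals.

\subsection{Related Literature}

The model, the axioms, and the theorem are due to CW. Their proof embeds acts in an artificial lottery simplex, following \citet[henceforth DLST]{DLST2014}, and applies the additive representation theorem of \citet[henceforth DLR]{DLR2001}, as corrected by \citet[henceforth DLRS]{DLRS2007}. They transport the resulting signed measure to the space of posteriors. They then show that it is positive away from the degenerate posteriors, by writing piecewise-affine functions as differences of convex functions and approximating continuous functions on barycentric subdivisions. \citet{Sarver2008} likewise obtains his regret representation by restricting an additive one. Our proof needs none of these steps. It does not reprove the additive representation itself (CW's Proposition~1), which also covers preferences that violate conservatism.

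Several of our ingredients are borrowed. The existence of an affine Lipschitz utility over menus (Lemma~\ref{lem:affine}) is due to DLR and DLRS; see Lemmas S6--S8 in the supplement to DLRS. We include its short proof. Treating menus as support functions and representing a functional on them by a measure also goes back to DLR, and \citet{dODMO2017} work with support functions on the space of posteriors, as we do. Lemma~\ref{lem:separation} is a standard form of the minimax theorem \citep{Fan1953}, and its use in Lemma~\ref{lem:monotone} is the familiar argument on domination by mixed strategies \citep{Pearce1984}. Shifting a menu by mixing it with a singleton is a common device, which CW use in their later results. Our contribution is the estimate in Lemma~\ref{lem:key} and the resulting order of argument, in which $K$ is found before the information.

Section~\ref{sec:model} recalls the model. Section~\ref{sec:characterization} states the axioms and the theorem and outlines the proof, and Section~\ref{sec:conclusion} concludes. The Appendix contains the complete proof.

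\section{Model}
\label{sec:model}

\noindent\textbf{Acts and menus.} The set of states $\Omega$ and the set of prizes $Z$ are finite, each with at least two elements. We write $\Delta(S)$ for the Borel probability measures on a compact metric space $S$. Lotteries are elements of $X:=\Delta(Z)$, and acts are elements of $\Acts:=X^\Omega\subseteq\R^{\Omega\times Z}$, which carries the Euclidean metric $d$. The set $\Menus$ of menus consists of the nonempty compact subsets of $\Acts$ and carries the Hausdorff metric $d_h$. Menus are mixed by
\[
\alpha A+(1-\alpha)B:=\{\alpha f+(1-\alpha)g: f\in A,\ g\in B\}.
\]
A preference is a binary relation $\succsim$ on $\Menus$. We identify a lottery with the corresponding constant act, and an act with the corresponding singleton menu.

\medskip
\noindent\textbf{Belief and information.} Information is a distribution $\mu\in\Delta(\DeltaO)$ over posteriors. The prior it induces is its barycenter $\pi=\int p\,\mu(dp)$.

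\subsection{Scrutiny}

The DM picks a menu $A$, observes a posterior drawn from $\mu$, and picks an act $f\in A$. When the state $\omega$ is revealed, she receives $u(f(\omega))$ and bears the cost
\[
R(f,A,\omega):=K\Bigl[\max_{g\in A}u(g(\omega))-u(f(\omega))\Bigr].
\]

\begin{definition}
A \textbf{scrutiny representation} of $\succsim$ consists of an affine $u:X\to\R$, a distribution $\mu\in\Delta(\DeltaO)$ whose barycenter $\pi$ has full support, and a number $K\geq0$, such that $\succsim$ is represented by
\begin{equation}
\label{eq:primitive}
V(A)=\int_{\DeltaO}\max_{f\in A}\sum_{\omega\in\Omega}p(\omega)\bigl[u(f(\omega))-R(f,A,\omega)\bigr]\,\mu(dp).
\end{equation}
\end{definition}

Let $u(f)\in\R^\Omega$ be the vector with coordinates $u(f(\omega))$, and put
\begin{align*}
\sigma_A(p)&:=\max_{f\in A}\,p\cdot u(f), & I(A)&:=\int_{\DeltaO}\sigma_A(p)\,\mu(dp),\\
m_A(\omega)&:=\max_{f\in A}u(f(\omega)), & H(A)&:=\sum_{\omega\in\Omega}\pi(\omega)m_A(\omega).
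\end{align*}
We call $\sigma_A$ the \emph{support function} of $A$ and $H(A)$ its \emph{hindsight value}. The integrand in \eqref{eq:primitive} equals $(1+K)\sigma_A(p)-Kp\cdot m_A$. Since $\mu$ has barycenter $\pi$, formula \eqref{eq:primitive} is therefore the same as \eqref{eq:intro}.

\section{Characterization}
\label{sec:characterization}

\subsection{Axioms}

The five axioms are those of CW.

\begin{axiom}[Weak Order]
\label{ax:order}
$\succsim$ is complete and transitive.
\end{axiom}

\begin{axiom}[Strong Continuity]
\label{ax:continuity}\
\begin{enumerate}
\item (vNM continuity.) Whenever $A\succ B\succ C$, some $\alpha,\bar\alpha\in(0,1)$ satisfy
\[
\alpha A+(1-\alpha)C\succ B\succ\bar\alpha A+(1-\bar\alpha)C.
\]
\item (L-continuity.) For some menus $A^*,A_*$ and some $\gamma>0$,
\[
(1-\alpha)A+\alpha A^*\succsim(1-\alpha)B+\alpha A_*
\]
holds for all menus $A,B$ and all $\alpha\in(0,1)$ with $d_h(A,B)\leq\alpha/\gamma$.
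\end{enumerate}
\end{axiom}

\begin{axiom}[Independence]
\label{ax:independence}
$A\succ B$ implies $\alpha A+(1-\alpha)C\succ\alpha B+(1-\alpha)C$ for every menu $C$ and every $\alpha\in(0,1]$.
\end{axiom}

The other two axioms involve state-by-state comparisons.

\begin{definition}[Statewise Domination]
A menu $A$ \emph{dominates} an act $g$ if each state $\omega$ has some $f\in A$ with $f(\omega)\succsim g(\omega)$. An act $f$ dominates $g$ if the menu $\{f\}$ does.
\end{definition}

\begin{axiom}[Domination]
\label{ax:domination}
If $f$ dominates $g$, then:
\begin{enumerate}
\item $f\succsim g$;
\item $A\cup\{g\}\sim A$ for every menu $A$ containing $f$;
\item $f\succ g$ provided that $f(\omega)\succ g(\omega)$ in some state $\omega$.
\end{enumerate}
\end{axiom}

\begin{axiom}[Conservatism]
\label{ax:conservatism}
$A\cup\{g\}\succsim A$ whenever $A$ dominates $g$.
\end{axiom}

\subsection{Representation Theorem}

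\begin{theorem}[Cheung and Wang]
\label{thm:main}
Axioms \ref{ax:order}--\ref{ax:conservatism} are necessary and sufficient for $\succsim$ to have a scrutiny representation.
\end{theorem}

The proof is in Appendix~\ref{app:proof}. Necessity is a direct verification, and sufficiency has three steps.

First, the standard axioms give an affine Lipschitz utility $V$ over menus. Its restriction to singletons determines $u$ and $\pi$, and hence $H$.

Second, the argument of Example~1 gives a constant $K$ such that
\[
V(B)-V(A)\leq K\bigl[H(A)-H(B)\bigr]\qquad\text{for all finite menus }B\subseteq A.
\]
This is the only use of conservatism. It says that $U:=(V+KH)/(1+K)$ is increasing under inclusion.

Third, domination upgrades this to monotonicity in the support function. So if $U(A)>U(B)$, the function $\sigma_A-\sigma_B$ is positive somewhere. These functions form a convex set. Separating it from the negative functions gives a probability measure $\mu$, and comparison with constant acts shows that $U=I$.

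\begin{remark}
The third step works for any $K\geq0$ that makes $V+KH$ increasing under inclusion on finite menus. If larger menus are always weakly preferred, one may take $K=0$, and the same proof yields the subjective-learning representation of DLST under the present axioms.
\end{remark}

\section{Conclusion}
\label{sec:conclusion}

Conservatism says that an expansion which leaves the hindsight value unchanged is harmless. Lipschitz continuity extends this to a bound on the harm from any finite expansion, in proportion to the rise in hindsight value. The constant of proportionality serves as the intensity of scrutiny, and what remains after compensating for scrutiny is the value of informed choice.

\appendix

\section{Preliminaries}
\label{app:preliminaries}

A function $V$ on menus is \emph{affine} if $V(\alpha A+(1-\alpha)B)=\alpha V(A)+(1-\alpha)V(B)$ for all $A,B$ and $\alpha\in[0,1]$. For fixed affine $u$, the map $A\mapsto\sigma_A(p)$ is affine and Lipschitz, with a constant independent of $p$. Also $m_A(\omega)=\sigma_A(\delta_\omega)$, where $\delta_\omega$ is the point mass at $\omega$. Hence $I$ and $H$ are affine and Lipschitz. Finite menus are closed under mixtures and dense in $\Menus$. When $u$ represents $\succsim$ on lotteries, $A$ dominates $g$ exactly when $u(g)\leq m_A$.

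We use the following standard theorems.
\begin{itemize}
\item \emph{Carath\'eodory's theorem.} Each point in the convex hull $\co A$ of a set $A\subseteq\R^k$ is a convex combination of at most $k+1$ points of $A$. In particular, $\co A$ is compact if $A$ is.
\item \emph{The mixture space theorem} (\citealp{HM1953}; in this form, \citealp[Theorem~8.4]{Fishburn1970}). A weak order on a mixture set that satisfies vNM continuity and independence has a real-valued affine representation. The convex menus form a mixture set.
\item \emph{Hahn--Banach separation} \citep[Theorem~3.4]{Rudin1991}. If $N$ and $D$ are disjoint nonempty convex subsets of a real normed space and $N$ is open, some continuous linear functional $\Lambda$ satisfies $\Lambda(\psi)<\Lambda(\varphi)$ for all $\psi\in N$ and $\varphi\in D$.
\item \emph{The Riesz theorem} \citep[Theorem~2.14]{Rudin1987}. For a compact metric space $S$, each positive linear functional on the space $C(S)$ of continuous functions is integration against a finite positive Borel measure.
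\end{itemize}
The last two enter only through the next lemma.

\begin{lemma}
\label{lem:separation}
Let $S$ be a compact metric space and let $D\subseteq C(S)$ be nonempty and convex. If $\max\varphi\geq0$ for all $\varphi\in D$, then some $\mu\in\Delta(S)$ satisfies $\int\varphi\,d\mu\geq0$ for all $\varphi\in D$.
\end{lemma}

\begin{proof}
The strictly negative functions form an open convex cone $N$ disjoint from $D$. Let $\Lambda$ separate them as above, so that $\Lambda\neq0$. Scaling $\psi\in N$ up and down shows that $\Lambda\leq0$ on $N$ and $\Lambda\geq0$ on $D$. By continuity $\Lambda$ is a positive functional. Normalize its Riesz measure to have mass one.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{app:proof}

We begin with necessity.

\begin{lemma}
\label{lem:necessity}
A preference with a scrutiny representation satisfies Axioms \ref{ax:order}--\ref{ax:conservatism}.
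\end{lemma}

\begin{proof}
The function $V=(1+K)I-KH$ is affine, which gives weak order, vNM continuity, and independence. It also has a Lipschitz constant $L>0$. If $V$ is constant, L-continuity is trivial. Otherwise choose menus with $V(A^*)>V(A_*)$ and put $\gamma:=L/[V(A^*)-V(A_*)]$. Then $d_h(A,B)\leq\alpha/\gamma$ implies
\[
(1-\alpha)[V(B)-V(A)]\leq L\alpha/\gamma=\alpha[V(A^*)-V(A_*)],
\]
which is L-continuity.

On singletons, $V(f)=\pi\cdot u(f)$ with $\pi$ of full support. So $u$ represents $\succsim$ on lotteries, and Axiom~\ref{ax:domination}(a) and (c) hold. Adding to $A$ an act dominated by one of its members leaves $\sigma_A$ unchanged, which gives (b). Adding an act dominated by $A$ leaves $H$ unchanged and weakly raises $I$, which gives conservatism.
\end{proof}

For sufficiency, assume from now on that $\succsim$ satisfies Axioms \ref{ax:order}--\ref{ax:conservatism}. The next two lemmas are standard.

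\begin{lemma}
\label{lem:affine}
There are an affine representation $V:\Menus\to\R$ of $\succsim$ and a constant $L\geq0$ such that $V(A)=V(\co A)$ and $|V(A)-V(B)|\leq L\,d_h(A,B)$ for all menus $A,B$.
\end{lemma}

\begin{proof}
Let $n:=|\Omega||Z|+1$. By Carath\'eodory's theorem, each point of $\co A$ is a convex combination of acts in $A$ in which some weight is at least $1/n$. Hence
\[
\tfrac1nA+\bigl(1-\tfrac1n\bigr)\co A=\co A=\tfrac1n\co A+\bigl(1-\tfrac1n\bigr)\co A.
\]
By independence, a strict preference either way between $A$ and $\co A$ would give $\co A\succ\co A$. So $A\sim\co A$. Apply the mixture space theorem to convex menus, and extend the resulting $V$ by $V(A):=V(\co A)$. The extension represents $\succsim$, and it is affine because taking convex hulls commutes with mixing.

Fix menus $A\neq B$ and any menu $C$. For small $t>0$, put $\alpha:=\gamma t\,d_h(A,B)\in(0,1)$. The menus $tA+(1-t)C$ and $tB+(1-t)C$ are within $t\,d_h(A,B)=\alpha/\gamma$ of each other, so L-continuity gives
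\[
(1-\alpha)\,t\,[V(B)-V(A)]\leq\gamma t\,d_h(A,B)\,[V(A^*)-V(A_*)].
\]
Divide by $t$, let $t\to0$, and interchange $A$ and $B$. The bound follows with $L:=\gamma|V(A^*)-V(A_*)|$.
\end{proof}

Let $u$ be the restriction of $V$ to lotteries. It is affine and represents $\succsim$ on $X$.

\begin{lemma}
\label{lem:prior}
If $u$ is constant, so is $V$. Otherwise, after a positive affine transformation of $V$, we have $u(X)=[0,1]$ and $V(f)=\pi\cdot u(f)$ for all acts $f$, where $\pi\in\DeltaO$ has full support.
\end{lemma}

\begin{proof}
If $u$ is constant, every act dominates every other. By Axiom~\ref{ax:domination}(a) and (b), all finite menus are then indifferent, and $V$ is constant by continuity.

Otherwise, normalize $V$ so that $u(X)=[0,1]$. By Axiom~\ref{ax:domination}(a), $V(f)$ depends only on $u(f)\in[0,1]^\Omega$. The dependence is affine and sends $(t,\dots,t)$ to $t$. Thus $V(f)=\pi\cdot u(f)$ for a vector $\pi$ whose coordinates sum to one. Axiom~\ref{ax:domination}(c) makes each coordinate strictly positive.
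\end{proof}

In the next two lemmas, $u$ is nonconstant, $V$ is normalized as in Lemma~\ref{lem:prior}, $L$ is its Lipschitz constant, and $H$ is defined from $u$ and $\pi$. Choose constant acts $x_0,x_1$ of utility $0$ and $1$. For $t\in[0,1]$, the constant act $x_t:=tx_1+(1-t)x_0$ has utility $t$. Set
\[
c:=d(x_0,x_1),\qquad K:=\frac{Lc}{\min_\omega\pi(\omega)},\qquad U:=\frac{V+KH}{1+K}.
\]
Then $U$ is affine, and $U(f)=\pi\cdot u(f)$ on singletons.

The following lemma is the main step. Mixing with weight one half makes room for the shift in Example~1 within the bounded range of $u$.

\begin{lemma}
\label{lem:key}
If $B\subseteq A$ are finite menus, then $U(B)\leq U(A)$.
\end{lemma}

\begin{proof}
Let $\varepsilon:=\max_\omega[m_A(\omega)-m_B(\omega)]\in[0,1]$. Since $m_A\geq m_B$,
\begin{equation}
\label{eq:gap}
H(A)-H(B)\geq\varepsilon\min_\omega\pi(\omega).
\end{equation}
Write $A_t:=\frac12A+\frac12x_t$ and $B_t:=\frac12B+\frac12x_t$, and consider $C:=B_\varepsilon\cup A_0$. We have
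\[
m_{A_0}=\tfrac12m_A\leq\tfrac12(m_B+\varepsilon)=m_{B_\varepsilon},
\]
so $B_\varepsilon$, and every menu containing it, dominates each act in $A_0$. Adding these acts one at a time, conservatism gives $V(B_\varepsilon)\leq V(C)$.

On the other hand, $A_0\subseteq C\subseteq A_0\cup A_\varepsilon$, and $A_\varepsilon$ is the translate of $A_0$ by a vector of length $c\varepsilon/2$. Hence $d_h(C,A_\varepsilon)\leq c\varepsilon/2$, and
\[
V(B)-V(A)=2[V(B_\varepsilon)-V(A_\varepsilon)]\leq2[V(C)-V(A_\varepsilon)]\leq Lc\varepsilon.
\]
By \eqref{eq:gap}, the right side is at most $K[H(A)-H(B)]$.
\end{proof}

\begin{lemma}
\label{lem:monotone}
If $A$ and $B$ are finite menus with $\sigma_B\leq\sigma_A$, then $U(B)\leq U(A)$.
\end{lemma}

\begin{proof}
Fix $g\in B$. The functions $f\mapsto p\cdot[u(f)-u(g)]$ on the finite set $A$, indexed by $p\in\DeltaO$, form a convex set. Each has maximum $\sigma_A(p)-p\cdot u(g)\geq0$. Lemma~\ref{lem:separation} therefore gives a mixture $f_g\in\co A$ with $p\cdot u(f_g)\geq p\cdot u(g)$ for all $p$. Taking $p=\delta_\omega$ shows that $f_g$ dominates $g$.

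Let $A':=A\cup\{f_g:g\in B\}$. Since $\co A'=\co A$, we have $V(A')=V(A)$. Adding the acts of $B$ one at a time, Axiom~\ref{ax:domination}(b) gives $V(A'\cup B)=V(A')$. Also $\sigma_{A'\cup B}=\sigma_A$, so $H(A'\cup B)=H(A)$. Thus $U(A)=U(A'\cup B)$, which is at least $U(B)$ by Lemma~\ref{lem:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity is Lemma~\ref{lem:necessity}. For sufficiency, if $u$ is constant, then all menus are indifferent by Lemma~\ref{lem:prior}. The zero utility, the point mass at the uniform belief, and $K=0$ then form a scrutiny representation. So suppose that $u$ is nonconstant, and let
\[
D:=\{\sigma_A-\sigma_B: A,B\text{ finite menus},\ U(A)>U(B)\}\subseteq C(\DeltaO).
\]
This set is nonempty because $U(x_1)>U(x_0)$, and convex because $U$ and $A\mapsto\sigma_A$ are affine. By Lemma~\ref{lem:monotone}, each of its members is positive somewhere. Lemma~\ref{lem:separation} gives $\mu\in\Delta(\DeltaO)$ such that $I(A):=\int\sigma_A\,d\mu$ satisfies
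\begin{equation}
\label{eq:agree}
U(A)>U(B)\ \Longrightarrow\ I(A)\geq I(B)\qquad\text{for all finite menus }A,B.
\end{equation}

Let $A$ be finite. Since $\sigma_{x_0}\leq\sigma_A\leq\sigma_{x_1}$, both $I(A)$ and, by Lemma~\ref{lem:monotone}, $U(A)$ lie in $[0,1]$. Suppose they differ, and take $t$ strictly between them. As $U(x_t)=I(x_t)=t$, the functions $U$ and $I$ strictly rank $A$ and $x_t$ in opposite ways, contrary to \eqref{eq:agree}. So $U=I$ on finite menus, and by continuity on all menus. That is,
\[
V=(1+K)I-KH.
\]
Finally, on singletons $U=I$ reads $\pi\cdot u(f)=\bigl(\int p\,\mu(dp)\bigr)\cdot u(f)$. Since $u(f)$ ranges over $[0,1]^\Omega$, the barycenter of $\mu$ is $\pi$, which has full support. Hence $(u,\mu,K)$ is a scrutiny representation of $\succsim$.
\end{proof}

\end{document}
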